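\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\Lb}{\overline{L}}
\newcommand{\klo}{\underline{\kappa}}
\newcommand{\khi}{\overline{\kappa}}

\title{The Social Value of Information with Many States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This study compares information structures in sequential social learning with any finite number of states. Following Sato and Shimizu (2025), who treat two states, we call one structure \emph{more socially valuable} than another if it is weakly better for every agent, in every decision problem and all equilibria. First, suppose that each signal is either conclusive or possible in all states. Outside one degenerate case, the relation then holds exactly when the probability of an inconclusive signal is below the multivariate Chernoff coefficient of the alternative and finitely many early agents pass a finite test. Next, we allow signals that rule out only some states. We give a closed-form sufficient condition that contains that of Sato and Shimizu. We also determine how many draws per agent one structure needs to beat another, up to a factor that depends only on the number of states, and exactly for symmetric or nested evidence. Finally, with three or more states, a structure can be eventually better in each decision problem although every late agent is worse off in some decision problem.
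\end{abstract}

\section{Introduction}

Blackwell (1953) ranks two sources of information by asking whether a single decision maker prefers one of them in every decision problem. When people act in sequence and watch each other, this ranking can mislead. A better private signal changes what actions reveal, and later agents may lose from the change. Sato and Shimizu (2025) therefore call $\pi$ \emph{more socially valuable} than $\pi'$ if every agent does at least as well under $\pi$ as under $\pi'$, whatever the decision problem and the equilibria.

Their analysis is for two states; a footnote remarks that it can be extended to finitely many. Their characterization (their Theorem 1) still ranges over all agents, decision problems and equilibria under $\pi$. Their condition on primitives (their Theorem 2) is sufficient: a mixture of full and no information should lie between $\pi$ and $\pi'$ in the Blackwell order. They leave open its converse, and a characterization in terms of the two structures.

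With more than two states, a new kind of signal appears. Consider physicians who successively treat patients with the same unidentified infection, and who see earlier prescriptions but not earlier test results. A test may identify the pathogen, or it may only shift the odds. It may also rule out some pathogens and leave several others open. Such a \emph{partially conclusive} signal has no counterpart with two states.

We ask: \emph{With finitely many states, which features of two information structures decide whether one is more socially valuable than the other?} Theorem \ref{thm:char} answers this question when $\pi$ has no partially conclusive signals. One inequality governs all late agents: the probability of an inconclusive signal under $\pi$ must be below the multivariate Chernoff coefficient of $\pi'$. The remaining agents and decision problems form a finite test, so the relation is decidable. The only case excluded is a degenerate one that cannot occur when $\pi'$ has full support.

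We then ask: \emph{What are partially conclusive signals worth?} The mixture condition gives them no credit. Theorem \ref{thm:suff} is a closed-form sufficient condition that does, and it contains the mixture condition as its simplest case. Theorem \ref{thm:rate} measures its strength by the number of draws from $\pi$ that each agent needs in order to beat $m$ draws from $\pi'$. For every pair, it says whether this number is finite and gives its growth rate up to a factor that depends only on the number of states. For several natural classes, the rate is exact.

One might expect the threshold of Theorem \ref{thm:char} to extend by imposing it on each set of states separately. Section \ref{sec:alt} shows that, under a mild condition, this gives the right threshold for late agents in each fixed decision problem. However, it fails for a comparison that is uniform over decision problems, already with three states. The delays caused by different sets of states can add up, and a maximum must then be replaced by an integral.

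\subsection{Related Literature}

The closest work is Sato and Shimizu (2025). We take from them the order, the device of duplicating actions, and the use of imitation after an inconclusive signal. Their Example 2 combines a herd with Cram\'er's theorem to obtain a necessary condition for a symmetric two-state family. The necessity of (i) in Theorem \ref{thm:char} builds on that argument. Imitation bounds go back to the improvement principle of Banerjee and Fudenberg (2004) and Acemoglu et al.\ (2011).

The model is that of Banerjee (1992), Bikhchandani et al.\ (1992) and Smith and S{\o}rensen (2000). With many states, Arieli and Mueller-Frank (2021), Kartik et al.\ (2024) and Chen (2026) ask whether learning occurs in the limit. With two states, Hann-Caruthers et al.\ (2018) and Rosenberg and Vieille (2019) study its speed. Our comparison requires bounds on the speed that hold uniformly over preferences.

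For a single decision maker, Moscarini and Smith (2002) compare large samples problem by problem, whereas Azrieli (2014) and Mu et al.\ (2021) compare them uniformly. Mishra et al.\ (2024) identify the multivariate Chernoff divergence as the error exponent for ruling out one of several states, and Park and Lee (2026) study regret exponents in general decision problems. Makur and Singh (2024) discuss the Doeblin coefficient and its link with erasure channels. Lemmas \ref{lem:chernoff} and \ref{lem:bench} below belong to this single-agent theory, and we prove them only for completeness.

\section{Model}

The state $\omega$ lies in a finite set $\Omega$ with $d\ge2$ elements and has a full-support prior $\mu_0$. A decision problem consists of a finite action set $A$ and a common payoff function $u:A\times\Omega\to\mathbb R$. Agents $n=1,2,\dots$ act in order. Each sees all earlier actions and a private signal drawn from $\pi:\Omega\to\Delta(S)$, independently across agents given the state. The set $S$ is finite, and each signal is possible in some state. We write $\pi^{\otimes k}$ for $k$ conditionally independent draws.

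A strategy profile $\sigma$ is an \emph{equilibrium} if, after every history and signal of positive probability, each agent randomizes only among actions that are optimal given her posterior. No payoff depends on later actions, so optimal behavior of the first $n$ agents always extends to an equilibrium. The \emph{regret} $L_n(\pi,\sigma)$ is the expected payoff under full information minus agent $n$'s expected payoff.

\begin{definition}[Sato and Shimizu, 2025]\label{def:S}
$\pi$ is \emph{more socially valuable} than $\pi':\Omega\to\Delta(S')$, written $\pi\succsim_S\pi'$, if $L_n(\pi,\sigma)\le L_n(\pi',\sigma')$ for every $n$, every decision problem, and all equilibria $\sigma$ under $\pi$ and $\sigma'$ under $\pi'$.
\end{definition}

Throughout, we assume that no two states induce the same signal distribution under $\pi'$. With two states, this says that $\pi'$ is informative.

The \emph{support} $T(s)$ of a signal is the set of states in which it has positive probability. The signal is \emph{conclusive} if $|T(s)|=1$, \emph{inconclusive} if $|T(s)|\ge2$, and \emph{partially conclusive} if $1<|T(s)|<d$. A structure is \emph{regular} if it has no partially conclusive signal. Any structure becomes regular after a generic perturbation of its inconclusive signals. A structure is \emph{pure evidence} if each signal has the same probability in all states of its support. For $\pi$, put
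\[
\eta=\max_{\omega}\pi\big(|T(s)|\ge2\mid\omega\big).
\]
For $\pi'$ and nonempty $T\subseteq\Omega$, define the Doeblin and Chernoff coefficients
\[
D_T(n)=\sum_{\mathbf s\in (S')^n}\min_{\omega\in T}\pi'^{\otimes n}(\mathbf s|\omega),
\qquad
\rho_T=\min_{\alpha\in\Delta(T)}\ \sum_{s\in S':\,T(s)\supseteq T}\ \prod_{\omega\in T}\pi'(s|\omega)^{\alpha_\omega},
\]
and put $c_T=-\log\rho_T$. Then $D_T(n)^{1/n}\to\rho_T$ (Lemma \ref{lem:chernoff}). Thus $c_T$ is the speed at which draws from $\pi'$ allow an observer to rule out some state of $T$. It is nondecreasing in $T$, and it is positive exactly when $|T|\ge2$. We use the conventions $-\log0=\min\emptyset=1/0=\infty$ and $1/\infty=0$.

\section{Results}

Let $\Lb_n$ be the least regret of a decision maker who sees $n$ draws from $\pi'$. A \emph{violation at agent $n$} is a decision problem and an equilibrium under $\pi$ with $L_n(\pi,\sigma)>\Lb_n$. Our starting point is Theorem 1 of Sato and Shimizu, whose proof does not depend on the number of states.

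\begin{lemma}\label{lem:SS}
$\pi\succsim_S\pi'$ if and only if there is no violation at any agent.
\end{lemma}

With two states, their sufficient condition is equivalent, by their Proposition 2, to
\begin{equation}\label{eq:mix}
\eta\le D_\Omega(1).
\end{equation}
We call \eqref{eq:mix} the \emph{mixture condition} for any number of states. Our first result closes the gap between it and Lemma \ref{lem:SS} for regular structures.

\begin{theorem}[Characterization]\label{thm:char}
Let $\pi$ be regular. Exclude the degenerate case in which $\eta=\rho_\Omega=\pi'(T(s)=\Omega\mid\omega)$ for some $\omega$. Then $\pi\succsim_S\pi'$ if and only if
\begin{enumerate}
\item[(i)] $\eta<\rho_\Omega$, and
\item[(ii)] for each $n$ with $D_\Omega(n)<\eta^n$, there is no violation at agent $n$ with at most $M_n=|S'|^n+\sum_{i=1}^n|S|^i$ actions.
\end{enumerate}
Under (i), only finitely many $n$ occur in (ii). If $\pi$ and $\pi'$ have rational entries, an algorithm decides whether $\pi\succsim_S\pi'$.
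\end{theorem}

The degenerate case cannot occur if $\pi'$ has full support, because $\rho_\Omega<1$. The intuition for (i) is as follows. An agent can act on a conclusive signal and otherwise copy her predecessor, so regret falls at least at rate $\eta$. This rate is attained when the task is to name a false state and agents herd on one answer. In the same task, observed signals reduce regret at rate $\rho_\Omega$.

The agents in (ii) are easy to locate. Since $D_\Omega(n+n')\ge D_\Omega(n)D_\Omega(n')$,
\begin{equation}\label{eq:horizon}
D_\Omega(n)\ge\eta^n\ \text{ for }N<n\le2N+1
\quad\Longrightarrow\quad
D_\Omega(n)\ge\eta^n\ \text{ for all }n>N.
\end{equation}
The mixture condition is the case $N=0$.

\begin{example}
Let $\Omega=S'=\{1,2,3\}$, with $\pi'(s|\omega)=1/5$ if $s=\omega$ and $2/5$ otherwise. Let $\pi$ reveal the state with probability $1-\eta$ and otherwise draw from $\pi'$. Then
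\[
D_\Omega(1)=D_\Omega(2)=\tfrac35,\qquad D_\Omega(3)=\tfrac{63}{125},\qquad \rho_\Omega=\tfrac35\,4^{1/3}\approx0.9524 .
\]
If $\eta\le\sqrt{3/5}$, then \eqref{eq:horizon} applies with $N=1$. There is no violation at agent 1, because $\pi$ Blackwell dominates $\pi'$. Hence $\pi\succsim_S\pi'$, although the mixture condition fails for $\eta>3/5$.

Every pair of states has $\rho_T=(2+2\sqrt2)/5\approx0.9657$. Thus, for $\eta=0.96$, condition (i) holds on every pair of states but fails on $\Omega$. \qed
\end{example}

We now drop regularity. The next condition groups the inconclusive signals of $\pi$ by the states they leave open, and asks how well $\pi'$ separates those states.

\begin{theorem}[Sufficient condition]\label{thm:suff}
Partition the inconclusive signals of $\pi$ into sets $E_1,\dots,E_r$, some of which may be empty. Let $T_j$ be a set of at least two states that contains the support of every signal in $E_j$. Put $q_j=\max_\omega\pi(E_j|\omega)$, $D_j=D_{T_j}(1)$ and $D_0=1$, and suppose that $D_1\ge\dots\ge D_r>0$. If there are numbers $1>\theta_1\ge\dots\ge\theta_r>0$ with
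\begin{equation}\label{eq:suff}
\sum_{j=1}^r\frac{q_j}{\theta_j}\le1
\qquad\text{and}\qquad
\sum_{j=1}^r\frac{\log(D_{j-1}/D_j)}{\log(1/\theta_j)}\le1,
\end{equation}
then $\pi\succsim_S\pi'$.
\end{theorem}

The choice $r=1$, $T_1=\Omega$, $\theta_1=D_1$ gives the mixture condition. In general, the proof follows regret through $r$ stages, in which it falls by the factors $\theta_r,\dots,\theta_1$ per agent. The second sum in \eqref{eq:suff} is the total length of these stages, as a fraction of the $n$ periods available to agent $n$.

\begin{example}
There are three states, and $\pi'$ names one of the two false states at random. Let $\pi$ reveal the state with probability $1-\eta$ and otherwise draw from $\pi'$. Since $D_\Omega(1)=0$, the mixture condition fails for every $\eta>0$. With one group for each pair of states, we have $q_j=\eta/2$ and $D_j=1/2$. Taking $\theta_j=1/2$ shows that $\pi\succsim_S\pi'$ whenever $\eta\le1/3$. \qed
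\end{example}

How far is Theorem \ref{thm:suff} from being necessary? To answer this, let each agent receive several draws, and define
\[
\kappa(m)=\min\{k\ge1:\ \pi^{\otimes k}\succsim_S\pi'^{\otimes m}\}.
\]
Put $p_T(\omega)=\pi(T(s)\supseteq T\mid\omega)$ and $p_T=\max_\omega p_T(\omega)$. Let $\mathcal T$ be the family of sets $T$ with $|T|\ge2$ and $p_T>0$. For $y>0$, put
\[
J_\omega(y)=\min\{-\log p_T(\omega):\ c_T\ge y\},\qquad J(y)=\min_\omega J_\omega(y),
\]
and define
\[
\klo=\max_{T\in\mathcal T}\frac{c_T}{-\log p_T},\qquad \khi=\int_0^\infty\frac{dy}{J(y)}.
\]
Since $J$ is a step function, the integral is a finite sum.

\begin{theorem}[Exchange rate]\label{thm:rate}
Let $\pi$ be any structure with an inconclusive signal.
\begin{enumerate}
\item[(a)] If $\klo=\infty$, then $\kappa(m)=\infty$ for every $m$.
\item[(b)] If $\klo<\infty$, then every $\kappa(m)$ is finite, and
\[
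\klo\le\liminf_{m\to\infty}\frac{\kappa(m)}m\le\limsup_{m\to\infty}\frac{\kappa(m)}m\le\khi\le(2^d-d-1)\,\klo .
\]
\item[(c)] If, in addition, $\pi'$ is pure evidence, then $\liminf_m\kappa(m)/m\ge\max_\omega\int_0^\infty dy/J_\omega(y)$.
\end{enumerate}
\end{theorem}

Finiteness of $\klo$ depends only on supports. Thus, some number of draws from $\pi$ is more socially valuable than $\pi'$ if and only if two conditions hold. First, for any distinct $\omega$ and $\omega'$, some signal of $\pi$ is possible in $\omega$ and impossible in $\omega'$. Second, every support of $\pi$ is contained in a support of $\pi'$.

In the following cases, Theorem \ref{thm:suff} attains the optimal rate.

\begin{corollary}[Exact rates]\label{cor:exact}
In case (b) of Theorem \ref{thm:rate}, $\kappa(m)/m\to\khi$ under any of these conditions:
\begin{enumerate}
\item[(a)] $\pi$ is regular, in which case $\khi=\log\rho_\Omega/\log\eta$;
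\item[(b)] $\pi'$ is pure evidence, and a transitive group of permutations of $\Omega$ leaves both structures unchanged up to relabeling of signals;
\item[(c)] both structures are pure evidence, and the supports of the inconclusive signals of $\pi$ have a common state, for example because they are nested.
\end{enumerate}
\end{corollary}

\begin{example}\label{ex:nested}
Consider the following pure evidence structure $\xi$.
\begin{center}
\begin{tabular}{c|ccccc}
\hline
$\xi$ & $s_{123}$ & $s_{12}$ & $s_1$ & $s_2$ & $s_3$\\ \hline
$\omega=1$ & $1/16$ & $7/16$ & $1/2$ & $0$ & $0$\\
$\omega=2$ & $1/16$ & $7/16$ & $0$ & $1/2$ & $0$\\
$\omega=3$ & $1/16$ & $0$ & $0$ & $0$ & $15/16$\\ \hline
\end{tabular}
\end{center}
Let $\pi=\pi'=\xi$. Then $p_T=\rho_T$ equals $1/2$ for $T=\{1,2\}$ and $1/16$ for every other $T\in\mathcal T$. Hence $\klo=1$ and $\khi=1+3/4$, and Corollary \ref{cor:exact} gives $\kappa(m)/m\to7/4$. The mixture condition would require $k\ge4m$. \qed
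\end{example}

The factor in Theorem \ref{thm:rate}(b) cannot be reduced below $2^{d-1}-1$, so it is optimal within a factor of two. To see this, fix a state and list the $r=2^{d-1}-1$ nonsingleton sets that contain it as $T_1,\dots,T_r$, in order of nondecreasing size. Let $\pi=\pi'$ have one signal with support $T_j$ and probability $2^{-Y^j}$ for each $j$, and otherwise reveal the state. Then $\klo=1$ and $c_{T_j}=(Y^j+O(1))\log2$. For large $Y$, Corollary \ref{cor:exact}(c) gives the rate $1+\sum_{j\ge2}(1-c_{T_{j-1}}/c_{T_j})$, which tends to $r$ as $Y\to\infty$.

The upper bound $\khi$ is not always the rate either. Let $\pi=\pi'$ always reveal whether the state is in $\{1,2\}$ or in $\{3,4\}$. Let it reveal the state itself with probability $1/2$ in the first cell and $3/4$ in the second. Then $\khi=3/2$. However, the game splits into one game for each cell, and the mixture condition applies in each. Hence $\kappa(m)\le m$.

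\section{Alternative Social Value Orders}\label{sec:alt}

Sato and Shimizu also consider comparisons that involve only late agents. These comparisons explain where the maximum $\klo$ and the integral $\khi$ come from.

\begin{definition}
We write $\pi\succsim_{ES}\pi'$ if there is $N$ such that the inequalities in Definition \ref{def:S} hold for all $n\ge N$. We write $\pi\succsim_{PS}\pi'$ if the same is true with $N$ depending on the decision problem.
\end{definition}

For a signal $s$ of $\pi$, put $c(s)=c_{T(s)}$. For $y>0$, let
\[
I_\omega(y)=-\log\pi\big(c(s)\ge y\mid\omega\big),\qquad I(y)=\min_\omega I_\omega(y),
\]
and define
\[
\gamma=\sup_{y>0}\frac{y}{I(y)},\qquad\Gamma=\int_0^\infty\frac{dy}{I(y)}.
\]
Since $I$ is nondecreasing, $\gamma\le\Gamma$. For regular $\pi$ with $0<\eta<1$, both equal $\log\rho_\Omega/\log\eta$.

\begin{theorem}[Long-run comparison]\label{thm:long}
\leavevmode
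\begin{enumerate}
\item[(a)] If $\Gamma<1$, then $\pi\succsim_{ES}\pi'$.
\item[(b)] If $\gamma<1$, then $\pi\succsim_{PS}\pi'$.
\item[(c)] Suppose that $\eta\le1/2$, or that $\pi$ is regular or pure evidence. If $\gamma>1$, then $\pi\succsim_{PS}\pi'$ fails.
\item[(d)] Suppose that $\pi'$ is pure evidence and $\eta<1$, and put $\delta=-\log(1-\eta)$. If $\int_\delta^\infty dy/I_\omega(y)>1$ for some $\omega$, then there is a violation at every sufficiently late agent, and $\pi\succsim_{ES}\pi'$ fails.
\end{enumerate}
\end{theorem}

The proof of (a) gives an explicit threshold $N$. Together with Lemma \ref{lem:few}, it extends the finite test beyond regular structures. Whenever $\Gamma<1$, we have $\pi\succsim_S\pi'$ if and only if no agent $n<N$ has a violation with at most $M_n$ actions.

Parts (b) and (c) identify $\gamma=1$ as the threshold for a fixed decision problem. Part (d) shows why uniformity costs more. Agents herd on an action that is right in every state but one, and the stakes on different sets of states have different orders of magnitude. At first, any partially conclusive signal breaks the herd. As the herd grows, more and more of these signals become too weak to do so. The herd thus passes through several stages, and their lengths add.

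\begin{example}
Take $\pi=\xi^{\otimes3}$ and $\pi'=\xi^{\otimes2}$, with $\xi$ as in Example \ref{ex:nested}. Then $\pi$ Blackwell dominates $\pi'$. The function $I$, which coincides with $I_\omega$ for $\omega=1$, equals $3\log2$ on $(0,2\log2]$ and $12\log2$ on $(2\log2,8\log2]$, and is infinite thereafter. Thus $\gamma=2/3$ and $\pi\succsim_{PS}\pi'$. On the other hand, $\delta=\log(8/7)$ and
\[
\int_\delta^\infty\frac{dy}{I(y)}=\frac76-\frac{\log(8/7)}{\log8}>1.1 .
\]
So three draws per agent are eventually better than two in each decision problem. Yet every late agent is strictly worse off with three draws in some decision problem, for some pair of equilibria. \qed
\end{example}

\section{Conclusion}

For any finite number of states, the social value of a regular structure is determined by one Chernoff inequality and a finite test. Partially conclusive signals change the form of the answer. We obtained a sufficient condition that takes them into account. Its implied exchange rate is optimal up to a factor depending only on the number of states, and exactly optimal in the cases of Corollary \ref{cor:exact}.

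The characterization is incomplete in two respects. First, Theorem \ref{thm:char} leaves out one degenerate case. Second, we have no exact threshold for arbitrary structures with partially conclusive signals. The examples show that neither $\klo$ nor $\khi$ is the exchange rate in general. We do not know whether $\succsim_S$ is decidable for all such pairs.

\appendix
\section{Omitted Proofs}

\subsection{Preliminaries}

Put $\ell(a,\omega)=\mu_0(\omega)[\max_bu(b,\omega)-u(a,\omega)]$. Any nonnegative array with a zero for each state arises in this way, so we specify decision problems through $\ell$. For $x\in\mathbb R_+^\Omega$, let
\[
R(x)=\min_a\sum_\omega\ell(a,\omega)x(\omega),\qquad R_T=R(\mathbf 1_T).
\]
The function $R$ is nondecreasing and homogeneous of degree one, and $R_T=0$ for singletons. We have $\Lb_n=\sum_{\mathbf s}R(\pi'^{\otimes n}(\mathbf s|\cdot))$.

Suppose that a history has probability $x(\omega)$ in state $\omega$. After this history and signal $s$, an action is optimal exactly when it minimizes the \emph{cost} $\sum_\omega\ell(a,\omega)x(\omega)\pi(s|\omega)$. We write $L_n$ for $L_n(\pi,\sigma)$ and $\underline\pi$ for the smallest positive entry of $\pi$.

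\begin{proof}[Proof of Lemma \ref{lem:SS}]
Agent $n$'s action under $\pi'$ is a garbling of $n$ signals, so $L_n(\pi',\sigma')\ge\Lb_n$. Conversely, replace each action by copies indexed by $S'$. This does not change $\Lb_n$. An equilibrium under $\pi$ remains one if agents use only the first copies. Under $\pi'$, let each agent choose the copy of an optimal action whose index is her signal. This is an equilibrium with regret $\Lb_n$ for every $n$.
\end{proof}

The same proof shows that $\succsim_{ES}$ and $\succsim_{PS}$ are unchanged when $L_n(\pi',\sigma')$ is replaced by $\Lb_n$.

\begin{lemma}\label{lem:chernoff}
We have $D_T(n+n')\ge D_T(n)D_T(n')$, $D_T(n)\le\rho_T^n$ and $D_T(n)^{1/n}\to\rho_T$. Moreover, $D_T(n)=o(\rho_T^n)$ unless $\rho_T=\pi'(T(s)\supseteq T\mid\omega)$ for some $\omega\in T$. Finally, $\rho_T<1$ if $|T|\ge2$.
\end{lemma}

\begin{proof}
The first inequality holds because the minimum of products is at least the product of minima. The last claim follows from the Cauchy--Schwarz inequality, on putting weight $1/2$ on each of two states.

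Let $F=\{s\in S':T(s)\supseteq T\}$. If $F$ is empty, then $D_T(n)=\rho_T=0$ and there is nothing to prove. Otherwise, take a minimizer $\alpha$ and define, for $s\in F$ and $\omega\in T$,
\[
Q(s)=\rho_T^{-1}\prod_{\omega\in T}\pi'(s|\omega)^{\alpha_\omega},\qquad
X_\omega(s)=\log\frac{\pi'(s|\omega)}{\rho_TQ(s)}.
\]
Then $Q$ is a probability distribution and $\sum_\omega\alpha_\omega X_\omega=0$. The first-order conditions for $\alpha$ give $\mathbb E_QX_\omega\ge0$. Let $Z_\omega$ be the sum of $X_\omega$ over $n$ independent draws from $Q$. Then
\[
D_T(n)=\rho_T^n\,\mathbb E\exp\Big(\min_{\omega\in T}Z_\omega\Big).
\]
Since $\sum_\omega\alpha_\omega Z_\omega=0$, the minimum is at most $-\alpha_\omega|Z_\omega|$ for each $\omega$. This gives $D_T(n)\le\rho_T^n$. By the law of large numbers, for each $\epsilon>0$ the minimum exceeds $-\epsilon n$ with probability tending to one. This gives the limit.

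Finally, fix $\omega$ with $\alpha_\omega>0$. If $X_\omega$ is not identically zero, then $|Z_\omega|\to\infty$ in probability, and the expectation tends to zero. If it is identically zero, summing over $F$ gives $\pi'(F|\omega)=\rho_T$.
\end{proof}

\begin{lemma}\label{lem:bench}
For every $T$, $\Lb_n\ge D_T(n)R_T$. Also, $\Lb_n\le d\,\|\ell\|_\infty\sum_{T:R_T>0}D_T(n)$.
\end{lemma}

\begin{proof}
The first bound follows from $x\ge(\min_Tx)\mathbf 1_T$. For the second, assume $R_\Omega>0$, since otherwise $R\equiv0$. Order the states by decreasing $x(\omega)$, and let $T$ be the shortest initial segment with $R_T>0$. Some action has zero regret on the preceding segment. Hence $R(x)\le d\,\|\ell\|_\infty\min_Tx$. Apply both bounds to $x=\pi'^{\otimes n}(\mathbf s|\cdot)$ and sum over $\mathbf s$.
\end{proof}

\begin{lemma}\label{lem:imit}
Let $E\subseteq S$ and $q=\max_\omega\pi(E|\omega)$. In any equilibrium, the part of $L_{i+1}$ that is incurred when agent $i+1$'s signal lies in $E$ is at most $qL_i$ for $i\ge1$. For $i\ge0$, it is at most $qR_T$ whenever $T$ contains the support of every signal in $E$. In particular, conclusive signals contribute no regret, and $L_{i+1}\le L_i$.
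\end{lemma}

\begin{proof}
On $E$, the agent could copy her predecessor. Given the state, her signal is independent of that action, so this costs at most $qL_i$. She could instead choose an action that attains $R_T$, which costs at most $qR_T$.
\end{proof}

\begin{lemma}\label{lem:herd}
Fix $\omega^*$ and $y\in(0,\infty]$, and let $B=\{s\in S:\omega^*\notin T(s)\text{ or }c(s)\ge y\}$. Suppose that $\pi(B|\omega)\ge\pi(B|\omega^*)$ for all $\omega$. Then there are a decision problem, an equilibrium and a constant $K$ such that, for all $n$,
\[
L_n\ge\pi\big(c(s)\ge y\mid\omega^*\big)^n,\qquad \Lb_n\le K\sum_{T:\,c_T\ge y}D_T(n).
\]
\end{lemma}

\begin{proof}
Let $a_0$ have regret $1$ in state $\omega^*$ and $0$ elsewhere. For each $T\ni\omega^*$ with $c_T<y$, including $T=\{\omega^*\}$, let $a_T$ have regret $0$ on $T$ and $1/\underline\pi$ off $T$. Then $R_T=0$ whenever $c_T<y$, and Lemma \ref{lem:bench} gives the bound on $\Lb_n$.

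As long as all predecessors have chosen $a_0$, let an agent choose $a_0$ if $s\in B$ and $a_{T(s)}$ otherwise. After other histories, let her act optimally. The history of $i$ choices of $a_0$ has probability $\pi(B|\omega)^i$ in state $\omega$.

If $s\notin B$ or $\omega^*\notin T(s)$, the prescribed action has cost zero. Otherwise $c(s)\ge y$, so for each action $a_T$ there is a state $\omega\in T(s)\setminus T$. The cost of $a_T$ is then at least $\pi(B|\omega)^i\ge\pi(B|\omega^*)^i$, which is at least the cost of $a_0$. So this is an equilibrium, and $L_n\ge\pi(B|\omega^*)^n=\pi(c(s)\ge y\mid\omega^*)^n$.
\end{proof}

For $y=\min_{|T|\ge2}c_T$, the set $B$ consists of all signals that are not conclusive about $\omega^*$. Then $\pi(B|\omega)=1$ for $\omega\ne\omega^*$, and the hypothesis holds. Lemmas \ref{lem:chernoff} and \ref{lem:herd} therefore show, for every $\pi$, that
\begin{equation}\label{eq:top}
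\pi\succsim_{PS}\pi'\quad\Longrightarrow\quad\eta\le\max_{|T|\ge2}\rho_T<1.
\end{equation}

\begin{lemma}\label{lem:few}
If there is a violation at agent $n$, then there is one with at most $M_n$ actions.
\end{lemma}

\begin{proof}
Fix a history $h$ that is reached with positive probability by an agent $i\le n$. For each action that she uses after $h$, let $\beta_a=(\sigma_i(a|h,s))_{s\in S}\neq0$. Replace $\beta_a$ by $t_a\beta_a$, where $t\ge0$ and $\sum_at_a\beta_a=\mathbf 1$.

This multiplies the likelihood vector of each history that extends $(h,a)$ by $t_a$. All posteriors that remain on the path are unchanged, so we still have an equilibrium. Moreover, $L_n$ is affine in $t$. The feasible $t$ form a polytope that contains $t=\mathbf 1$. At some vertex, $L_n$ is at least its original value, and a vertex has at most $|S|$ nonzero coordinates.

Apply this step to histories in order of increasing length. The first $n$ agents then use at most $\sum_{i=1}^n|S|^i$ actions on the path. Keep these actions and one optimal action for each of the $|S'|^n$ signal profiles under $\pi'$, and delete the rest. The first $n$ agents still act optimally, and $L_n-\Lb_n$ is unchanged.
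\end{proof}

\subsection{Proof of Theorem \ref{thm:char}}

Apply Lemma \ref{lem:imit} to the set of inconclusive signals. It gives $L_1\le\eta R_\Omega$ and $L_{i+1}\le\eta L_i$, so $L_n\le\eta^nR_\Omega$. By Lemma \ref{lem:bench}, there is no violation at agent $n$ if $D_\Omega(n)\ge\eta^n$. Under (i), this covers all but finitely many $n$, by Lemma \ref{lem:chernoff}. Condition (ii) and Lemma \ref{lem:few} cover the others. Hence (i) and (ii) imply $\pi\succsim_S\pi'$.

Condition (ii) is necessary by Lemma \ref{lem:SS}. Suppose that (i) fails. Apply Lemma \ref{lem:herd} with $y=c_\Omega$ and a state $\omega^*$ that attains $\eta$. By regularity, $B$ consists of all signals that are not conclusive about $\omega^*$, so the hypothesis holds. We obtain
\[
L_n\ge\eta^n,\qquad\Lb_n\le K\sum_{T:\,\rho_T=\rho_\Omega}D_T(n).
\]
If $\eta>\rho_\Omega$, then $\Lb_n=o(\eta^n)$. Suppose that $\eta=\rho_\Omega$. For each $T$ in the sum and each $\omega\in T$,
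\[
\rho_T=\rho_\Omega<\pi'(T(s)=\Omega\mid\omega)\le\pi'(T(s)\supseteq T\mid\omega).
\]
The strict inequality holds weakly by the definition of $\rho_\Omega$, and equality is the excluded case. For the same reason $\eta>0$, because $\rho_\Omega=0$ would make the middle term zero. Lemma \ref{lem:chernoff} again gives $\Lb_n=o(\eta^n)$. In both cases, there is a violation at every late agent.

For rational entries, the existence of a violation at agent $n$ with $M_n$ actions is a first-order sentence over the reals. Its variables are the array $\ell$ and the strategies of the first $n$ agents. It is decidable by Tarski (1951). For $N=1,2,\dots$, check agent $N$. Answer ``no'' if there is a violation. Otherwise, answer ``yes'' if the premise of \eqref{eq:horizon} holds, and continue if it does not. Both answers are correct. If there is no violation at any agent, then (i) holds, so the procedure stops. \qed

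\subsection{Proof of Theorem \ref{thm:suff}}

Fix a decision problem, an equilibrium and $n$. By Lemmas \ref{lem:chernoff} and \ref{lem:bench}, $R_{T_j}\le D_j^{-n}\Lb_n$. If $\Lb_n=0$, Lemma \ref{lem:imit} gives $L_n=0$. Otherwise, rescale payoffs so that $\Lb_n=1$, and put $L_0=\infty$. Lemma \ref{lem:imit} and the first inequality in \eqref{eq:suff} give, for $i\ge0$,
\begin{equation}\label{eq:rec}
L_{i+1}\le\sum_jq_j\min\{L_i,D_j^{-n}\}\le\max_j\,\theta_j\min\{L_i,D_j^{-n}\}.
\end{equation}
For real $y\le\log D_r^{-n}$, let $\theta(y)=\theta_j$, where $j\ge1$ is the smallest index with $y\le\log D_j^{-n}$. Define the nondecreasing function
\[
\tau(v)=\int_0^{\log\min\{v,\,D_r^{-n}\}}\frac{dy}{\log(1/\theta(y))},\qquad\tau(0)=-\infty.
\]
The second inequality in \eqref{eq:suff} says that $\tau(\infty)\le n$.

If $0<v\le D_j^{-n}$, then $\theta(y)\ge\theta_j$ for all $y\le\log v$. Hence $\tau(\theta_jv)\le\tau(v)-1$. By \eqref{eq:rec}, $\tau(L_{i+1})\le\tau(L_i)-1$, and therefore $\tau(L_n)\le0$. Since $D_r<1$, we have $\tau(v)>0$ for $v>1$. Thus $L_n\le1=\Lb_n$. \qed

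\subsection{Proof of Theorem \ref{thm:long}}

If all signals of $\pi$ are conclusive, then $L_n=0$ and $\gamma=\Gamma=0$, and there is nothing to prove. Otherwise, let $0<y_1<\dots<y_r$ be the values of $c(s)$ on inconclusive signals. In (a) and (b), these values are finite and $\lambda_j=I(y_j)$ satisfies $0<\lambda_1\le\dots\le\lambda_r<\infty$. With $y_0=0$,
\[
\gamma=\max_j\frac{y_j}{\lambda_j},\qquad\Gamma=\sum_j\frac{y_j-y_{j-1}}{\lambda_j}.
\]
Lemma \ref{lem:imit} gives, for each $j$ and $i\ge1$,
\begin{equation}\label{eq:stage}
L_1\le\sum_sR_{T(s)},\qquad L_{i+1}\le e^{-\lambda_j}L_i+\sum_{s:\,c(s)<y_j}R_{T(s)}.
\end{equation}

\medskip\noindent\emph{Part (a).}
Choose $\epsilon>0$ with $\Gamma'=\Gamma+\epsilon/\lambda_1<1$. By Lemma \ref{lem:chernoff}, there is $K\ge1$ with $D_{T(s)}(n)\ge K^{-1}e^{-n(c(s)+\epsilon)}$ for all $s$ and $n$. Put $K_1=|S|K/(1-e^{-\lambda_1})$.

Fix a decision problem, an equilibrium and $n$. By Lemma \ref{lem:bench}, $R_{T(s)}\le Ke^{n(c(s)+\epsilon)}\Lb_n$. If $\Lb_n=0$, then $L_n=0$. Otherwise, normalize $\Lb_n=1$. Then $L_1\le2K_1e^{n(y_r+\epsilon)}$, and iterating \eqref{eq:stage} yields
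\[
L_{i+t}\le e^{-t\lambda_j}L_i+K_1e^{n(y_{j-1}+\epsilon)}\quad(j\ge2),\qquad L_{i+t}\le e^{-t\lambda_1}L_i .
\]
For $j\ge2$, regret therefore falls from at most $2K_1e^{n(y_j+\epsilon)}$ to at most $2K_1e^{n(y_{j-1}+\epsilon)}$ within
\[
\big\lceil\big(n(y_j-y_{j-1})+\log2\big)/\lambda_j\big\rceil
\]
agents. It falls from at most $2K_1e^{n(y_1+\epsilon)}$ to at most $1$ within $\lceil(n(y_1+\epsilon)+\log2K_1)/\lambda_1\rceil$ agents. Adding up, $L_i\le1$ for some $i\le n\Gamma'+K_2$, where
\[
K_2=1+r+(r\log2+\log K_1)/\lambda_1 .
\]
Since regret is nonincreasing, $L_n\le\Lb_n$ for all $n\ge N=\lceil K_2/(1-\Gamma')\rceil$. This threshold depends only on $\pi$ and $\pi'$.

\medskip\noindent\emph{Part (b).}
Fix a decision problem. If $R_{T(s)}=0$ for all $s$, then $L_n=0$. Otherwise, let $s$ minimize $c(s)$ subject to $R_{T(s)}>0$, and write $c(s)=y_j$. By \eqref{eq:stage}, $L_n\le e^{-(n-1)\lambda_j}\sum_{s'}R_{T(s')}$ in every equilibrium. By Lemmas \ref{lem:chernoff} and \ref{lem:bench}, $\Lb_n\ge R_{T(s)}e^{-ny_j-o(n)}$. The claim follows from $y_j<\lambda_j$.

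\medskip\noindent\emph{Part (c).}
Since $\gamma>1$, there are $\omega^*$ and a finite $y>0$ with $\pi(c(s)\ge y\mid\omega^*)>e^{-y}$. We check the hypothesis of Lemma \ref{lem:herd} for $\omega\ne\omega^*$.
\begin{itemize}
\item If $\eta\le1/2$, then $\pi(B|\omega)\ge1-\eta\ge\eta\ge\pi(B|\omega^*)$.
\item If $\pi$ is regular, then $y\le c_\Omega$, and so $\pi(B|\omega)=1$.
\item If $\pi$ is pure evidence, each $s\notin B$ has $\omega^*\in T(s)$, and so $\pi(s|\omega)\le\pi(s|\omega^*)$.
\end{itemize}
The lemma gives $\Lb_n\le K2^de^{-ny}<L_n$ for all large $n$.

\medskip\noindent\emph{Part (d).}
Let $\omega^*$ be the state in the hypothesis, and write $G=I_{\omega^*}$. This function is nondecreasing and at least $-\log\eta>0$. Choose a finite $\bar y$ and $\epsilon>0$ with
\begin{equation}\label{eq:choice}
\bar y>\delta+2\epsilon,\qquad G(\bar y)<\infty,\qquad\int_{\delta+2\epsilon}^{\bar y}\frac{dy}{G(y)}>1.
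\end{equation}
Fix $n\ge G(\bar y)/\epsilon$, and consider the following actions.
\begin{itemize}
\item The action $a_0$ has regret $M=\underline\pi\,e^{n(\bar y-\delta)}$ in state $\omega^*$ and $0$ elsewhere.
\item The action $a_{\{\omega^*\}}$ has regret $0$ in state $\omega^*$ and $e^{n\bar y}$ elsewhere.
\item For each $T\ni\omega^*$ with $0<c_T<\infty$, the action $a_T$ has regret $e^{nc_T}$ on $T$ and $e^{n\bar y}$ off $T$.
\end{itemize}

We first bound $\Lb_n$. Since $\pi'$ is pure evidence, a signal profile with support $T$ has a likelihood vector proportional to $\mathbf 1_T$. The proportionality constants of these profiles sum to at most $D_T(n)\le e^{-nc_T}$. Also, $R_T\le de^{nc_T}$ whenever $c_T<\infty$. Hence $\Lb_n\le d\,2^d$.

Now take the equilibrium in which ties are broken in favor of $a_0$. Let $x_i(\omega)$ be the probability in state $\omega$ that the first $i$ agents all choose $a_0$. A conclusive signal about $\omega\ne\omega^*$ leads to $a_0$. Thus $x_i(\omega)\ge(1-\eta)^i\ge e^{-n\delta}$ for such $\omega$ and all $i\le n$. Define $w_i$ by
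\[
Mx_i(\omega^*)=\underline\pi\,e^{n(w_i-\delta)},
\]
so that $\bar y=w_0\ge w_1\ge\cdots$.

Suppose that $i<n$ and $w_i>0$, and consider a signal with $\omega^*\in T(s)$ and $c(s)\ge w_i$. Each $a_T$ has regret at least $e^{nw_i}$ in some state of $T(s)\setminus\{\omega^*\}$. Indeed, if $T\supseteq T(s)$, then $c_T\ge c(s)\ge w_i$; otherwise, we take a state of $T(s)\setminus T$. So the cost of $a_T$ is at least $\underline\pi\,e^{n(w_i-\delta)}$, which is at least the cost of $a_0$. All these signals continue the herd, and therefore
\[
w_i-w_{i+1}\le G(w_i)/n\le\epsilon .
\]
For $y\in[w_{i+1},w_i]$ we have $y+\epsilon\ge w_i$. It follows that $\int_{w_{i+1}}^{w_i}dy/G(y+\epsilon)\le1/n$.

If $w_i\le\delta+\epsilon$ for some $i\le n$, sum this inequality up to the first such $i$. This gives $\int_{\delta+\epsilon}^{\bar y}dy/G(y+\epsilon)\le1$, contrary to \eqref{eq:choice}. Hence $w_n>\delta+\epsilon$, and
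\[
L_n\ge Mx_n(\omega^*)\ge\underline\pi\,e^{n\epsilon}>d\,2^d\ge\Lb_n
\]
for all large $n$. \qed

\subsection{Proofs of Theorem \ref{thm:rate} and Corollary \ref{cor:exact}}

The support of a signal profile is the intersection of the supports of its components. Thus, in state $\omega$, the support of a signal of $\pi^{\otimes k}$ contains $T$ with probability $p_T(\omega)^k$. Passing from $\pi'$ to $\pi'^{\otimes m}$ multiplies each $c_T$ by $m$ and preserves pure evidence.

\begin{proof}[Proof of Theorem \ref{thm:rate}]
\emph{Part (a).} Some $T\in\mathcal T$ has $p_T=1$ or $\rho_T=0$. If $p_T=1$, then $\pi^{\otimes k}$ has $\eta=1$, and \eqref{eq:top} rules out the comparison. If $\rho_T=0$, take one action for each $\omega\in T$, with regret $1$ in state $\omega$ and $0$ elsewhere. Then $R(x)=\min_Tx$. Agent 1 has positive regret under $\pi^{\otimes k}$ and zero regret under $\pi'^{\otimes m}$.

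\medskip\noindent\emph{Upper bounds in (b).}
Fix $\beta>\khi$, and put $k=\lceil\beta m\rceil$. List $\mathcal T$ as $T_1,\dots,T_r$ so that $D_{T_j}(m)$ is nonincreasing in $j$. Since $\log D_T(m)=-mc_T+o(m)$, we have $c_{T_1}\le\dots\le c_{T_r}$ for large $m$.

Apply Theorem \ref{thm:suff} to $\pi^{\otimes k}$ and $\pi'^{\otimes m}$, with $E_j$ the set of signal profiles whose support is $T_j$. Then $q_j\le p_{T_j}^k$. The numbers $\theta_j=r\max_{i\ge j}p_{T_i}^k$ are nonincreasing, are below $1$ for large $m$, and satisfy the first inequality in \eqref{eq:suff}. With $c_{T_0}=0$, the second sum in \eqref{eq:suff} equals
\[
\sum_{j=1}^r\frac{m(c_{T_j}-c_{T_{j-1}})+o(m)}{k\min_{i\ge j}(-\log p_{T_i})-\log r}=\frac{\khi}{\beta}+o(1),
\]
because $J(y)=\min_{i\ge j}(-\log p_{T_i})$ for $c_{T_{j-1}}<y\le c_{T_j}$. Hence $\kappa(m)\le\lceil\beta m\rceil$ for large $m$. By Lemma \ref{lem:SS}, $\kappa$ is nondecreasing, so it is finite for every $m$.

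Moreover, $1/J(y)\le\sum_{T\in\mathcal T}\mathbf 1\{y\le c_T\}/(-\log p_T)$. Integrating gives $\khi\le|\mathcal T|\,\klo\le(2^d-d-1)\klo$.

\medskip\noindent\emph{Lower bound in (b).}
Let $m$ be so large that $\rho_T^m\le1/2$ whenever $|T|\ge2$, and put $k=\kappa(m)$. By \eqref{eq:top}, $\pi^{\otimes k}$ has $\eta\le1/2$. Theorem \ref{thm:long}(c) then shows that the pair $(\pi^{\otimes k},\pi'^{\otimes m})$ has $\gamma\le1$. Taking $y=mc_T$ yields $p_T^k\le e^{-mc_T}$ for every $T\in\mathcal T$. Thus $k/m\ge\klo$.

\medskip\noindent\emph{Part (c).}
For the same pair, $\delta\le\log2$ and $I_\omega(my)\le kJ_\omega(y)$. Theorem \ref{thm:long}(d) gives
\[
1\ge\int_{\log2}^\infty\frac{dy}{I_\omega(y)}\ge\frac mk\int_{(\log2)/m}^\infty\frac{dy}{J_\omega(y)}.
\]
Letting $m\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
In (a), $p_T\le p_\Omega=\eta$ and $c_T\le c_\Omega$ for all $T\in\mathcal T$. Hence $J=-\log\eta$ on $(0,c_\Omega]$ and $J=\infty$ thereafter, so $\klo=\khi=\log\rho_\Omega/\log\eta$.

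In (b) and (c), it suffices by Theorem \ref{thm:rate}(c) to find a state with $J_\omega=J$. In (b), all the functions $J_\omega$ coincide by symmetry. In (c), let $\omega^*$ be the common state. For $T\in\mathcal T$, the set $T^*=T\cup\{\omega^*\}$ has $p_{T^*}(\omega^*)=p_T$ and $c_{T^*}\ge c_T$. Hence $J_{\omega^*}=J$.
\end{proof}

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Acemoglu, D., M. A. Dahleh, I. Lobel and A. Ozdaglar (2011). Bayesian learning in social networks. \emph{Review of Economic Studies} 78, 1201--1236.
\item Arieli, I. and M. Mueller-Frank (2021). A general analysis of sequential social learning. \emph{Mathematics of Operations Research} 46, 1235--1249.
\item Azrieli, Y. (2014). Comment on ``The law of large demand for information.'' \emph{Econometrica} 82, 415--423.
\item Banerjee, A. V. (1992). A simple model of herd behavior. \emph{Quarterly Journal of Economics} 107, 797--817.
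\item Banerjee, A. and D. Fudenberg (2004). Word-of-mouth learning. \emph{Games and Economic Behavior} 46, 1--22.
\item Bikhchandani, S., D. Hirshleifer and I. Welch (1992). A theory of fads, fashion, custom, and cultural change as informational cascades. \emph{Journal of Political Economy} 100, 992--1026.
\item Blackwell, D. (1953). Equivalent comparisons of experiments. \emph{Annals of Mathematical Statistics} 24, 265--272.
\item Chen, X. (2026). Herding with multiple states. arXiv:2611.13632.
\item Hann-Caruthers, W., V. V. Martynov and O. Tamuz (2018). The speed of sequential asymptotic learning. \emph{Journal of Economic Theory} 173, 383--409.
\item Kartik, N., S. Lee, T. Liu and D. Rappoport (2024). Beyond unbounded beliefs: How preferences and information interplay in social learning. \emph{Econometrica} 92, 1033--1062.
\item Makur, A. and J. Singh (2024). Doeblin coefficients and related measures. \emph{IEEE Transactions on Information Theory} 70. arXiv:2309.08475.
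\item Mishra, H. K., M. Nussbaum and M. M. Wilde (2024). On the optimal error exponents for classical and quantum antidistinguishability. \emph{Letters in Mathematical Physics} 114. arXiv:2309.03723.
\item Moscarini, G. and L. Smith (2002). The law of large demand for information. \emph{Econometrica} 70, 2351--2366.
\item Mu, X., L. Pomatto, P. Strack and O. Tamuz (2021). From Blackwell dominance in large samples to R\'enyi divergences and back again. \emph{Econometrica} 89, 475--506.
\item Park, H.-Y. and S.-H. Lee (2026). Optimal regret exponents for Bayesian statistical decision problems. arXiv:2606.08895.
\item Rosenberg, D. and N. Vieille (2019). On the efficiency of social learning. \emph{Econometrica} 87, 2141--2168.
\item Sato, H. and K. Shimizu (2025). Value of information in social learning. arXiv:2503.05015.
\item Smith, L. and P. S{\o}rensen (2000). Pathological outcomes of observational learning. \emph{Econometrica} 68, 371--398.
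\item Tarski, A. (1951). \emph{A Decision Method for Elementary Algebra and Geometry}. University of California Press.
\end{list}

\end{document}
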